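\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Hyperbolic development as an average of directions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lyons and Xu that recovers, from the signature, the terminal tangent of a $\cC^2$ path and the last piece of a piecewise linear path. The proof views the direction of the hyperbolic development as a weighted average of the directions of the path.
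\end{abstract}

\section{Introduction}

Let $\gamma:[0,1]\to\RR^d$ be a continuous path of finite Euclidean length $L>0$. We give it the \emph{natural parametrization}, in which
\[
\dot\gamma(t)=L\theta(t),\qquad |\theta(t)|=1
\]
for almost every $t$. Thus $\theta$ is the unit tangent. We write $\alpha*\beta$ for the path that follows $\alpha$ and then a translate of $\beta$.

\begin{defn}
For a word $w=(i_1,\dots,i_n)$ in the letters $1,\dots,d$, put
\[
C(w)=\int_{0<u_1<\dots<u_n<1}d\gamma^{(i_1)}_{u_1}\cdots d\gamma^{(i_n)}_{u_n},
\qquad C(\emptyset)=1.
\]
The \emph{signature} of $\gamma$ is the formal series $X(\gamma)=\sum_w C(w)\,e_{i_1}\otimes\cdots\otimes e_{i_n}$, where $e_1,\dots,e_d$ is the standard basis.
\end{defn}

A line segment with increment $v$ has signature $\exp(v)$, and Chen's identity \cite{Che57} states that
\begin{equation}\label{eq:chen}
X(\alpha*\beta)=X(\alpha)\otimes X(\beta).
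\end{equation}

Hambly and Lyons \cite{HL10} proved that the signature determines a path of finite length up to tree-like pieces. They also recovered the length of a sufficiently regular path, by developing $\lambda\gamma$ onto hyperbolic space and letting $\lambda\to+\infty$. Lyons and Xu \cite{LX17} found that the same development reveals the terminal direction, and used this to invert the signature of a piecewise linear path. Other inversion procedures can be found in \cite{LX18,Gen17}.

The purpose of this article is to give a simpler proof of the main theorem of \cite{LX17}. Let $(\eta_\lambda,\rho_\lambda)$ be the direction and the distance, seen from the base point, of the development of $\lambda\gamma$ (see Section~\ref{sec:development}). The theorem reads as follows.

\begin{thm}[Lyons--Xu]\label{th:main}
For each $\lambda>0$, the end point of the development of $\lambda\gamma$ is given by explicit series in the coefficients of $X(\gamma)$. If $\gamma\in\cC^2$, then
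\[
\eta_\lambda(1)=\theta(1)-\frac{\theta'(1)}{\lambda L}+o(\lambda^{-1}),\qquad\lambda\to+\infty.
\]
If $\gamma$ consists of $n\ge2$ linear pieces, no two consecutive ones parallel, and the last piece has direction $\theta_n$ and length $l_n$, then
\[
\lim_{\lambda\to+\infty}\frac1\lambda\log|\eta_\lambda(1)-\theta_n|=-l_n.
\]
\end{thm}

The precise versions are Proposition~\ref{pr:series} and Theorems~\ref{th:smooth} and~\ref{th:linear}. They contain Theorems~3.4 and~4.1 of \cite{LX17}, and they replace the two-sided bounds of the latter by exact limits. Remark~\ref{rm:hypotheses} explains the hypotheses in the piecewise linear case.

The proof in \cite{LX17} for $\cC^2$ paths studies a nonlinear system for $(\eta_\lambda,\rho_\lambda)$ that is singular at $t=0$. It uses barrier arguments, an estimate of the singular coefficient, and a comparison with a constant coefficient system on a shrinking time interval. We need no equation for $\eta_\lambda$. In Cartesian coordinates the development satisfies
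\begin{equation}\label{eq:intro}
\eta_\lambda(t)\sinh\rho_\lambda(t)=\lambda L\int_0^t\theta(s)\cosh\rho_\lambda(s)\,ds,
\end{equation}
so $\eta_\lambda(t)$ is the direction of an average of $\theta$ with positive weights. Differentiating one inner product shows that the weights grow at rate almost $\lambda L$, and dominated convergence finishes the proof. For a piecewise linear path, we evaluate \eqref{eq:intro} over the last piece and compare the result with the contribution of the earlier ones.

The closest later work that we know is that of Dou \cite{Dou26}, who follows a point of the sphere at infinity, started at $\theta(0)$, in place of the base point. Dou writes this trajectory as an exponential average of $\theta$ plus a quadratic remainder. A comparison principle for integral inequalities then gives convergence to $\theta$ for $\cC^1$ paths, with rate $O(\lambda^{-\alpha})$ for $\cC^{1,\alpha}$ paths. Our argument shares the idea of an exponential average, but the weight in \eqref{eq:intro} leaves no remainder to control. Boedihardjo and Geng \cite{BG23} analyse a related angle equation to recover the length of planar paths of much lower regularity.

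\begin{flushleft}\textbf{Notation and assumptions}\end{flushleft}
Regularity of $\gamma$ refers to its natural parametrization, so $\gamma\in\cC^2$ means $\theta\in\cC^1$. Limits are taken as $\lambda\to+\infty$ with the path fixed. Inside proofs we often drop the subscript $\lambda$.

\begin{flushleft}\textbf{Organization of the article}\end{flushleft}
Section~2 sets up the development and treats $\cC^2$ paths. Section~3 treats piecewise linear paths and uses only Section~\ref{sec:development}. No result of the works discussed above is used, apart from \eqref{eq:chen}.

\section{The tangent at the end point}

\subsection{Development onto the hyperboloid}\label{sec:development}

Following \cite{HL10,LX17}, let $\Gamma_\lambda$ be the solution of the linear equation
\[
d\Gamma_\lambda=\lambda\begin{pmatrix}0&d\gamma\\ d\gamma^T&0\end{pmatrix}\Gamma_\lambda,
\qquad\Gamma_\lambda(0)=\mathrm{id}.
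\]
The \emph{development} of $\lambda\gamma$ is the path $\Gamma_\lambda(t)(0,\dots,0,1)^T$. We denote it by $(x_\lambda(t),h_\lambda(t))\in\RR^d\times\RR$, so that
\begin{equation}\label{eq:system}
dx=\lambda h\,d\gamma,\qquad dh=\lambda\ip{x}{d\gamma},\qquad x(0)=0,\quad h(0)=1.
\end{equation}
Since $d(h^2-|x|^2)=0$ and $h$ is continuous, we have $h=\sqrt{1+|x|^2}$. The polar coordinates are defined by
\[
x=\eta\sinh\rho,\qquad h=\cosh\rho,\qquad\rho\ge0,
\]
where $\eta=x/|x|$ whenever $x\neq0$. The first assertion of Theorem~\ref{th:main} follows from Picard iteration, as in \cite{LX17}.

\begin{prop}\label{pr:series}
For every path of finite length, every $\lambda>0$ and $1\le k\le d$,
\begin{align*}
h_\lambda(1)&=\sum_{n\ge0}\lambda^{2n}\sum_{i_1,\dots,i_n}C(i_1,i_1,\dots,i_n,i_n),\\
x^{(k)}_\lambda(1)&=\sum_{n\ge0}\lambda^{2n+1}\sum_{i_1,\dots,i_n}C(i_1,i_1,\dots,i_n,i_n,k).
\end{align*}
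\end{prop}

\begin{proof}
Eliminating $x$ from \eqref{eq:system} gives
\[
h(t)=1+\lambda^2\int_{0<u<v<t}h(u)\,\ip{d\gamma_u}{d\gamma_v}.
\]
After $n$ iterations of this identity, the remainder is at most $\|h\|_\infty(\lambda L)^{2n}/(2n)!$. We obtain a uniformly convergent series for $h(t)$, which at $t=1$ is the first formula. Integrating the series against $\lambda\,d\gamma^{(k)}$ gives the second.
\end{proof}

To pass from $x$ to $\eta$, we will use the Taylor expansion at a unit vector $u$,
\begin{equation}\label{eq:normalise}
\frac{u+\eps}{|u+\eps|}=u+\big(\eps-\ip{u}{\eps}u\big)+O(|\eps|^2),\qquad\eps\to0.
\end{equation}

\subsection{Averaging the past directions}

In this subsection $\gamma\in\cC^2$, and $K=\sup_t|\theta'(t)|$. The system \eqref{eq:system} involves $\lambda$ and $L$ only through their product, so it suffices to consider $L=1$. It then reads
\begin{equation}\label{eq:ode}
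x'=\lambda h\,\theta,\qquad h'=\lambda\ip{\theta}{x}.
\end{equation}
The following is the only estimate we need.

\begin{lem}\label{le:speed}
Let $L=1$ and $\lambda>K$. On $(0,1]$ we have $x_\lambda\ne0$ and
\[
\ip{\theta}{\eta_\lambda}\ge1-\frac K\lambda,\qquad\lambda-K\le\rho_\lambda'\le\lambda.
\]
\end{lem}

\begin{proof}
Since $|x|\le h$, we have $\ip{\theta}{x}'=\lambda h+\ip{\theta'}{x}\ge(\lambda-K)h$. Integrating, and using $|x'|=\lambda h$, we get
\[
\ip{\theta(t)}{x(t)}\ge(\lambda-K)\int_0^th(s)\,ds\ge\Big(1-\frac K\lambda\Big)|x(t)|.
\]
The middle term is positive for $t>0$. Hence $x(t)\neq0$, and the first bound follows. In particular $\rho$ is positive and $\cC^1$ on $(0,1]$. Dividing $h'=\lambda\ip{\theta}{x}$ by $\sinh\rho$ gives $\rho'=\lambda\ip{\theta}{\eta}$, and with it the second bound.
\end{proof}

The lemma already shows that $|\eta_\lambda-\theta|^2\le2K/\lambda$, so $\eta_\lambda(1)\to\theta(1)$. We now find the exact rate.

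\begin{thm}\label{th:smooth}
Let $\gamma$ be a $\cC^2$ path of length $L$. For every $t\in(0,1]$,
\[
\lim_{\lambda\to+\infty}\lambda L\big(\eta_\lambda(t)-\theta(t)\big)=-\theta'(t).
\]
\end{thm}

\begin{proof}
Take $L=1$, fix $t$, and let $\lambda>2K$. Define
\[
k_\lambda(r)=\frac{h(t-r/\lambda)}{h(t)}\quad\text{for }0\le r<\lambda t,
\]
and $k_\lambda(r)=0$ for $r\ge\lambda t$. With $s=t-r/\lambda>0$, Lemma~\ref{le:speed} gives
\[
\Big(1-\frac K\lambda\Big)r\le\rho(t)-\rho(s)\le r,\qquad\rho(s)\ge(\lambda-K)s.
\]
The function $e^{-\rho}\cosh\rho$ takes values in $[\frac12,1]$ and tends to $\frac12$ as $\rho\to+\infty$. Therefore, for each $r\ge0$,
\begin{equation}\label{eq:kernel}
0\le k_\lambda(r)\le2e^{-r/2},\qquad k_\lambda(r)\to e^{-r}.
\end{equation}
Integrating the first equation in \eqref{eq:ode}, we have
\[
\frac{x(t)}{h(t)}=\int_0^{\lambda t}k_\lambda(r)\,\theta(t-r/\lambda)\,dr=m_\lambda\big(\theta(t)+\eps_\lambda\big),
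\]
where
\[
m_\lambda=\int_0^{\lambda t}k_\lambda(r)\,dr>0,\qquad
\lambda\eps_\lambda=\frac1{m_\lambda}\int_0^{\lambda t}k_\lambda(r)\,\lambda\big(\theta(t-r/\lambda)-\theta(t)\big)\,dr.
\]
The vector $\lambda(\theta(t-r/\lambda)-\theta(t))$ has norm at most $Kr$ and tends to $-r\theta'(t)$. By \eqref{eq:kernel} and dominated convergence,
\[
m_\lambda\to1,\qquad\lambda\eps_\lambda\to-\theta'(t)\int_0^\infty re^{-r}\,dr=-\theta'(t).
\]
Since $\eta(t)$ is the direction of $\theta(t)+\eps_\lambda$ and $\ip{\theta}{\theta'}=0$, the theorem follows from \eqref{eq:normalise}.
\end{proof}

\begin{rmk}
In \cite[Thm.~3.4]{LX17} the limit is written as $-(I+\theta\theta^T)^{-1}\theta'$. This is the same vector, because $\theta^T\theta'=0$.
\end{rmk}

\section{Recovery of piecewise linear paths}

Let $\gamma=\alpha_1*\cdots*\alpha_n$, where $\alpha_j$ is a segment with unit direction $\theta_j$ and length $l_j>0$, and $\theta_j\neq\pm\theta_{j-1}$ for $j\ge2$. Put
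\[
L_j=l_1+\dots+l_j,\qquad b_j=\frac{1+\ip{\theta_{j-1}}{\theta_j}}2\in(0,1)\quad(j\ge2).
\]
Let $(\eta_{\lambda,j},\rho_{\lambda,j})$ be the polar coordinates of the development of $\lambda\gamma$ at the end of the $j$-th piece.

\begin{thm}\label{th:linear}
We have $\eta_{\lambda,1}=\theta_1$ and $\rho_{\lambda,1}=\lambda l_1$. For $2\le j\le n$,
\begin{align}
\rho_{\lambda,j}-\lambda L_j&\to\sum_{i=2}^j\log b_i<0,\label{eq:rho}\\
e^{\lambda l_j}(\eta_{\lambda,j}-\theta_j)&\to\frac{\theta_{j-1}-\ip{\theta_{j-1}}{\theta_j}\theta_j}{b_j}\neq0.\label{eq:eta}
\end{align}
In particular, there are $c,C>0$ such that, for all large $\lambda$,
\[
\lambda L_j-C<\rho_{\lambda,j}\le\lambda L_j\quad(j\ge1),\qquad
ce^{-\lambda l_j}<|\eta_{\lambda,j}-\theta_j|<Ce^{-\lambda l_j}\quad(j\ge2).
\]
\end{thm}

\begin{proof}
Let $(x_j,h_j)$ be the development at the end of the $j$-th piece, with $(x_0,h_0)=(0,1)$, and put $p_j=\ip{\theta_j}{x_{j-1}}$. In terms of arc length $s$ along that piece, \eqref{eq:system} gives $x'=\lambda h\theta_j$ and $h''=\lambda^2h$, with $h(0)=h_{j-1}$ and $h'(0)=\lambda p_j$. Thus
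\begin{equation}\label{eq:step}
h_j=h_{j-1}\cosh\lambda l_j+p_j\sinh\lambda l_j,\qquad x_j=x_{j-1}+m_j\theta_j,
\end{equation}
where
\[
m_j=\lambda\int_0^{l_j}h(s)\,ds=h_{j-1}\sinh\lambda l_j+p_j(\cosh\lambda l_j-1)>0.
\]
This proves the case $j=1$.

Let $j\ge2$, and assume the claims for $j-1$. Then $x_{j-1}/h_{j-1}=\eta_{j-1}\tanh\rho_{j-1}\to\theta_{j-1}$, so $p_j/h_{j-1}\to2b_j-1$. Consequently
\begin{equation}\label{eq:ratios}
\frac{h_j}{e^{\lambda l_j}h_{j-1}}\to b_j,\qquad\frac{m_j}{e^{\lambda l_j}h_{j-1}}\to b_j.
\end{equation}
As $\cosh\rho\sim e^\rho/2$ for large $\rho$, the first limit says that $\rho_j-\rho_{j-1}-\lambda l_j\to\log b_j$. This gives \eqref{eq:rho}. By \eqref{eq:step}, $\eta_j$ is the direction of $\theta_j+\eps_\lambda$, where $\eps_\lambda=x_{j-1}/m_j$. The second limit in \eqref{eq:ratios} gives $e^{\lambda l_j}\eps_\lambda\to\theta_{j-1}/b_j$, and \eqref{eq:eta} follows from \eqref{eq:normalise}. The limit there is nonzero because $\theta_{j-1}\ne\pm\theta_j$.
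\end{proof}

\begin{cor}
We have $\theta_n=\lim_{\lambda\to+\infty}\eta_\lambda(1)$ and, if $n\ge2$,
\[
l_n=-\lim_{\lambda\to+\infty}\frac1\lambda\log|\eta_\lambda(1)-\theta_n|.
\]
Hence $\gamma$ can be reconstructed from $X(\gamma)$, up to translation.
\end{cor}

\begin{proof}
Both limits follow from Theorem~\ref{th:linear}, and Proposition~\ref{pr:series} expresses them in terms of $X(\gamma)$. If $\eta_\lambda(1)=\theta_n$ for all large $\lambda$, then $n=1$ by \eqref{eq:eta}, and $l_1=\rho_\lambda(1)/\lambda$. Otherwise $n\ge2$, and the limits determine $\alpha_n$. By \eqref{eq:chen}, the first $n-1$ pieces then have signature $X(\gamma)\otimes\exp(-l_n\theta_n)$, and we repeat the procedure.
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\begin{rmk}\label{rm:hypotheses}
The condition $\theta_j\ne\pm\theta_{j-1}$ is the one assumed in \cite[Thm.~4.1]{LX17}. It loses nothing: by \eqref{eq:chen}, merging or cancelling consecutive parallel pieces preserves the signature, and it leads to a path of this form or to a constant path. The lower bound on $|\eta_{\lambda,j}-\theta_j|$ is stated there also for $j=1$. That case has to be excluded, since $\eta_{\lambda,1}=\theta_1$ exactly.
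\end{rmk}

\begin{rmk}
The recursion \eqref{eq:step} is a coordinate-free form of the one used in \cite{LX17}, and its first identity is the hyperbolic law of cosines. The constant $-\log b_j$ is the known limiting defect in the triangle inequality for a large hyperbolic triangle; see \cite{HL10,BG19} for its use in the study of signatures.
\end{rmk}

\end{document}
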